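\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\To}{\mathrm{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\hGa}{\widehat{\mathbb{G}}_{a}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Map}{Map}
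\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\DR}{DR}

\title{The exponential map in DT theory by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kaubrys' theorem comparing the DT sheaves of the $(-1)$-shifted tangent stack and the loop stack of a $0$-shifted symplectic stack. The d-critical structures are compared by the identity theorem in one complex variable, and the orientations by linear algebra at a point. The proof applies to every $0$-shifted symplectic Artin stack and does not use good moduli spaces. In particular, the exponential map preserves orientations for coherent sheaves on a symplectic surface, a case Kaubrys left open.
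\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An oriented $(-1)$-shifted symplectic stack $Y$ carries a perverse sheaf $\varphi_Y$, the DT sheaf \cite{BBBBJ}. For shifted cotangent stacks of quasi-smooth stacks, its cohomology is computed by dimensional reduction \cite{Kin22}. Kaubrys \cite{Kau25} transferred information from this setting to loop stacks by means of a complex analytic exponential map. In this paper we give a simpler proof of his main theorem, under weaker hypotheses.

\subsection{Additive and multiplicative moduli}
Let $X$ be a $0$-shifted symplectic derived Artin stack over $\CC$. Write $G_x$ for the stabiliser of a point $x$ and $\mathfrak g_x$ for its Lie algebra. The shifted tangent stack $\To[-1]X$ parametrises pairs $(x,a)$ with $a\in\mathfrak g_x$, and the loop stack $\cL X$ parametrises pairs $(x,A)$ with $A\in G_x$. For sheaves on a K3 surface $S$, these are moduli of sheaves on $S\times\mathbb A^1$ and on $S\times\mathbb G_m$.

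Both stacks are $(-1)$-shifted symplectic, so their truncations have d-critical structures $s_a$ and $s_m$. They are oriented by canonical volume forms $\vol_a$ and $\vol_m$. Their analytifications are related by the map
\[
\exp\colon (x,a)\longmapsto (x,e^a).
\]

\subsection{DT sheaves and the exponential map}
An element $a\in\mathfrak g_x$ acts on the spaces $E^i=\HH^i(\TT_{X,x})$. Let $\To^{\et}[-1]X$ be the locus where it has no eigenvalue in $2\pi\mathrm i\ZZ\setminus\{0\}$. On this locus put
\begin{equation}\label{eq:j}
j_X(x,a)=\prod_i\det\bigl(f(a)\mid E^i\bigr)^{(-1)^{i+1}},\qquad f(z)=\frac{e^z-1}{z}.
\end{equation}

\begin{thm}[= Theorem \ref{thm:main} and Corollary \ref{cor:DT}]\label{thm:intro}
We have $\exp^*s_m=s_a$ on the whole of $\To[-1]X$. On $\To^{\et}[-1]X$ the map $\exp$ is \'etale, we have $\exp^*\vol_m=j_X\vol_a$, and $j_X$ has a canonical square root. Hence
\[
\exp^*\varphi_{\cL X}\cong\varphi_{\To^{\et}[-1]X}.
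\]
If $X$ is of linear type, then $\exp\colon\To^{\et}[-1]X\to\cL X$ is surjective.
\end{thm}

The stacks of linear type (Definition \ref{def:linear}) include twisted local systems, semistable Higgs sheaves, representations of deformed preprojective algebras, and semistable sheaves on a symplectic surface.

The proof has three steps.
\begin{enumerate}
\item The difference $\exp^*s_m-s_a$ is a holomorphic function on a thickening of a cone, and it vanishes to infinite order along the zero section. By the identity theorem along the lines of the cone, it is zero.
\item The tangent complexes at $(x,a)$ and $(x,e^a)$ are the fibres of $a$ and of $e^a-1=f(a)a$ acting on $\TT_{X,x}$. On the \'etale locus these two operators have the same kernel and cokernel on each $E^i$. Together with step (1), this gives \'etaleness and the factor $j_X$.
\item The symplectic form pairs the eigenvalues $\lambda$ and $-\lambda$ of $a$. Taking one factor for each pair gives the square root of $j_X$.
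\end{enumerate}

\subsection{Relation to other work}
Theorem \ref{thm:intro} contains the main theorem of \cite[\S7.1]{Kau25}, which has a precursor for the $3$-torus in \cite{Kau24}; see Remark \ref{rem:formal} and Example \ref{ex:list} for the comparison. In \cite{Kau25} the statement about d-critical structures is proved on the \'etale locus. It assumes good moduli spaces and an exponential map compatible with graded points and central tori. The square root is found there case by case, and coherent sheaves are excluded.

That proof, the only earlier one we know, lifts a point to the stack of graded points and then translates it to the zero section. One has to follow symplectic forms, volume forms and Atiyah classes through both operations. At the zero section one applies the Todd class theorem of Naef and Safronov \cite[Theorem 5.23]{NS}. We use none of these steps. Nor do we need derived analytic geometry, forms on formal stacks, or Jordan--Chevalley decompositions of sheaves.

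We keep the following ideas from earlier work. The use of $\B\Ga$ to compare the two stacks is due to Ben-Zvi and Nadler \cite{BZN}; see also \cite{NS}. Its application to the symplectic forms is due to Kaubrys, and Lemma \ref{lem:artin} is the part of his argument that we need, with its proof. The passage from formal neighbourhoods to stalks of Joyce's sheaf appears in \cite{RS,Kau25}. The square root is modelled on that of the Duflo function \cite[Appendix C]{Mei}, and Kaubrys suggested that this analogy should produce it in general.

Kinjo \cite{Kin25} computes the BPS sheaves of loop stacks by a degeneration argument, which gives another route to the loop dimensional reduction of \cite{Kau25}. The exact sequences \eqref{eq:ses} also appear in his work. His theorem concerns BPS sheaves, whereas we compare the DT sheaves themselves. We do not revisit the applications in \cite[\S8]{Kau25}.

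\section{D-critical loci and DT sheaves}\label{sec:dcrit}
We collect the foundational results that we use. Derived Artin stacks are locally of finite presentation over $\CC$. Their truncations $t_0(-)$ are ordinary Artin stacks, with separated and quasi-compact diagonal. Points are $\CC$-points. Statements involving $\exp$ refer to the analytifications of the truncations.

\subsection{D-critical structures}
Let $T$ be a scheme of finite type or a complex analytic space. Joyce \cite[Theorem 2.1, Proposition 2.3]{Joy} defines a sheaf $S_T=\CC_T\oplus S^0_T$. If $T$ is cut out of a smooth space $W$ by an ideal $I$, then
\begin{equation}\label{eq:S}
S_T=\ker\bigl(d\colon\cO_W/I^2\to\Omega_W/I\Omega_W\bigr).
\end{equation}
Sections pull back along any morphism: locally one extends the morphism to the ambient spaces and pulls back functions. In particular, pullback commutes with analytification.

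A section $s$ of $S_T^0$ is a \emph{d-critical structure} if locally $T=\Crit(g)\subset W$ and $s=g+I^2$. A d-critical structure on a stack is a compatible family of d-critical structures on its smooth charts.

\begin{prop}[{\cite[Proposition 2.7]{Joy}}]\label{prop:minimal}
Let $(T,s)$ be an analytic d-critical locus and $y\in T$. Let $T\subset W$ be a closed embedding in a manifold whose dimension is that of the Zariski tangent space of $T$ at $y$. If $g$ is any holomorphic function on $W$ with $s=g+I^2$, then $T=\Crit(g)$ near $y$.
\end{prop}

Let $T$ be a classical affine scheme of finite type. A closed $2$-form $\alpha$ of degree $-1$ on $T$ has a primitive $(g,\phi)$, meaning that $\alpha\sim d_{\mathrm{dR}}\phi$ and $d_{\mathrm{dR}}g+d\phi=0$. The class of the primitive is unique up to adding a locally constant function to $g$; see \cite[Proposition 5.7]{BBJ} and \cite[Proposition 3.2]{KPS}. Classes of such pairs are sections of $S_T$ \cite[Remark 2.2(b)]{Joy}. Thus $\alpha$ determines a section $[\alpha]$ of $S^0_T$, naturally in $T$.

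\begin{thm}[{\cite[Theorem 6.6]{BBJ}, \cite[Theorem 3.18(a)]{BBBBJ}}]\label{thm:truncation}
Let $(Y,\omega_Y)$ be a $(-1)$-shifted symplectic derived Artin stack. The sections $[\omega_Y|_T]$, for smooth affine charts $T\to t_0Y$, form a d-critical structure $s$ on $t_0Y$.
\end{thm}

If $R$ is a finite-dimensional local $\CC$-algebra, we call a map $z\colon\Spec R\to Y$ an \emph{Artinian point}. Its \emph{centre} is the underlying $\CC$-point. Artinian points lift to charts, so
\begin{equation}\label{eq:artin}
z^*s=[z^*\omega_Y].
\end{equation}

\subsection{Canonical bundles and orientations}
A d-critical stack has a canonical line bundle $K$ on its reduction. We only need to know its fibres. For a point $y$ of $(Y,\omega_Y)$, put
\[
H^i_y=\HH^i(\TT_{Y,y}),\qquad D_y=\det H^{-1}_y\otimes(\det H^0_y)^{\vee}.
\]
The spaces $H^{-1}_y$ and $H_y^0$ are the Lie algebra of the stabiliser and the Zariski tangent space. They depend only on $(t_0Y)_{\an}$.

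\begin{thm}[{\cite[Theorem 2.56]{Joy}, \cite[Theorem 3.18(b)]{BBBBJ}}]\label{thm:K}
The d-critical structure gives isomorphisms $\kappa_y\colon K|_y\cong D_y^{\otimes2}$. There is a canonical isomorphism $\det\LL_Y\cong K$ on the reduction of $t_0Y$. The composite
\[
\det\LL_{Y,y}\cong K|_y\cong D_y^{\otimes 2}
\]
is obtained by passing to cohomology and applying the isomorphisms $H^1_y\cong(H^0_y)^\vee$ and $H^2_y\cong(H^{-1}_y)^\vee$ given by $\omega_Y$, up to a nonzero normalising constant depending only on the numbers $\dim H^i_y$.
\end{thm}

The last sentence is the construction of \cite{BBBBJ} read in a Darboux chart minimal at $y$, where all the differentials vanish at $y$. This pointwise form is recorded in \cite{KPS}, where the isomorphism is written $\kappa_y^{-1}\circ\kappa_y^{\mathrm{der}}$; see also \cite[\S6]{KKPS}.

An \emph{orientation} is a line bundle $L$ with an isomorphism $L^{\otimes2}\cong K$. A \emph{volume form}, that is, a trivialisation $\vol$ of $\det\LL_Y$, gives the orientation $L=\cO$, $1\otimes1\mapsto\vol$.

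\subsection{DT sheaves}\label{sec:DT}
The bundle $K$, the maps $\kappa_y$ and the DT sheaf are constructed on smooth charts from analytic critical charts; see \cite[Theorem 6.9]{BBDJS}, \cite[Proposition 4.5, Theorem 4.8]{BBBBJ} and \cite[\S2]{Kin22}.

Let $e\colon Z\to Z'$ be a representable \'etale map of analytic stacks preserving d-critical structures. Every chart of $Z$ is then a chart of $Z'$ with the same d-critical structure. So there is an isomorphism $e^*K_{Z'}\cong K_Z$, and under the maps $\kappa$ it is given at each point by the derivative of $e$. An isomorphism between the orientation of $Z$ and the pulled back orientation of $Z'$ gives $e^*\varphi_{Z'}\cong\varphi_Z$.

\section{Loop stacks and the exponential map}
From now on $(X,\omega)$ is a $0$-shifted symplectic derived Artin stack. At a point $x$, the $G_x$-representations $E^i=\HH^i(\TT_{X,x})$ vanish for $|i|>1$, and $E^{-1}=\mathfrak g_x$. The form $\omega$ gives invariant perfect pairings $\omega_x\colon E^i\times E^{-i}\to\CC$.

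\subsection{Three circles}\label{sec:circles}
We recall the set-up of \cite[\S5]{NS}. Let $\Gamma$ be one of the groups
\[
\hGa\subset\Ga\supset\ZZ .
\]
A complex $M$ of representations of $\Gamma$ has an endomorphism $\delta$. For $\hGa$ and $\Ga$ it is the derivative of the action at $0$. For $\ZZ$ it is the action of $1$ minus the identity. The cohomology of $\Gamma$ with coefficients in $M$ is computed by $\fib(\delta\colon M\to M)$. For a single representation, the isomorphism $\HH^1(\Gamma,M)\cong\coker\delta$ sends a cocycle $c$ to $c'(0)$, respectively $c(1)$.

In particular $\HH^1(\Gamma,\CC)$ is spanned by the inclusion $\Gamma\to\Ga$. Sending this class to $1$ defines
\[
[\B\Gamma]\colon\mathrm C^*(\B\Gamma,\cO)\to\CC[-1].
\]
These three maps are compatible with restriction from $\Ga$ to its two subgroups.

A map $F\colon T\times\B\Gamma\to X$ gives a closed $2$-form $\int_{\B\Gamma}F^*\omega$ of degree $-1$ on $T$ \cite[\S2.1]{PTVV}. It is obtained by applying the K\"unneth map
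\begin{equation}\label{eq:kunneth}
\DR(T\times\B\Gamma)\to\DR(T)\otimes\mathrm C^*(\B\Gamma,\cO),
\end{equation}
which is natural in both factors, and then $[\B\Gamma]$. The evaluation maps define in this way the $(-1)$-shifted symplectic forms $\omega_a$ and $\omega_m$ on
\[
\To[-1]X=\Map(\B\hGa,X)\quad\text{and}\quad\cL X=\Map(\B\ZZ,X).
\]
Over a classical ring, a point of either stack is a point $x$ of $X$ with a homomorphism $\rho\colon\Gamma\to\Aut(x)$. The homomorphism is recorded by $a=\rho'(0)$, respectively $A=\rho(1)$.

A smooth affine chart $U\to t_0X$ gives smooth charts
\begin{equation}\label{eq:charts}
N=U\times_{t_0X}t_0\To[-1]X,\qquad G=U\times_{t_0X}t_0\cL X .
\end{equation}
Here $G\to U$ is the automorphism group of the given $U$-point. Its Lie algebra is $N=\Spec_U\operatorname{Sym}(1^*\Omega_{G/U})$, which is a cone over $U$.

\subsection{Tangent complexes and volume forms}
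Let $Y$ be $\To[-1]X$ or $\cL X$, with projection $p\colon Y\to X$. The formula for the tangent complex of a mapping stack gives a fibre sequence
\begin{equation}\label{eq:fib}
\TT_Y\longrightarrow p^*\TT_X\xrightarrow{\ \delta\ }p^*\TT_X .
\end{equation}
Up to rotation, this is the tangent sequence of $p$, with $\TT_{Y/X}\cong p^*\TT_X[-1]$ identified by translation in the group $Y\to X$. It trivialises $\det\TT_Y$, and so defines the canonical volume forms $\vol_a$ and $\vol_m$ used in \cite{NS,Kau25}.

Let $y$ be a point of $Y$ over $x$, so that $\delta=a$ or $\delta=A-1$. Put $P^i=\ker(\delta\mid E^i)$ and $Q^i=\coker(\delta\mid E^i)$. The long exact sequence of \eqref{eq:fib} breaks into
\begin{equation}\label{eq:ses}
0\to Q^{i-1}\to H^i_y\to P^i\to0 .
\end{equation}
This identifies $\det\TT_{Y,y}$ with the line
\[
\Delta=\bigotimes_i\bigl(\det P^i\otimes(\det Q^i)^{-1}\bigr)^{(-1)^i}.
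\]
An endomorphism $\delta$ of a vector space $E$, with kernel $P$ and cokernel $Q$, defines an isomorphism
\begin{equation}\label{eq:tau}
\tau(\delta)\colon\det P\otimes(\det Q)^{-1}\to\CC,\qquad
\alpha\otimes\beta^{-1}\mapsto\frac{\alpha\wedge w}{\tilde\beta\wedge\delta w}.
\end{equation}
Here $\tilde\beta$ is a lift of $\beta$, and $w\in\Lambda^{\operatorname{rk}\delta}E$ is any element whose image $\delta w$ under the exterior power of $\delta$ is nonzero.

\begin{lem}\label{lem:tangent}
The following hold. The signs depend only on degrees and dimensions, and not on whether $Y$ is $\To[-1]X$ or $\cL X$.
\begin{enumerate}
\item The map $H^i_y\to P^i$ is induced by $p$. The map $Q^{-1}\to H^0_y$ is induced by the inclusion of the fibre $\mathfrak g_x$ or $G_x$ of $p$, whose tangent space is identified with $E^{-1}$ by translation.
\item If $v\in E^{i-1}$, and $\eta\in H^{1-i}_y$ has image $v'\in P^{1-i}$, then $\omega_Y([v],\eta)=\pm\omega_x(v,v')$.
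\item The volume form at $y$, as a linear form on $\Delta$, is $\pm\bigotimes_i\tau(\delta\mid E^i)^{(-1)^i}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) restates the description of \eqref{eq:fib} as the tangent sequence of $p$.

For (2), the pairing on $H^*_y=\HH^*(\Gamma,\TT_{X,x})$ is the cup product followed by $\omega$ and $[\B\Gamma]$ \cite[proof of Theorem 2.5]{PTVV}. The classes $[v]$ and $\eta$ come from the truncations of $\TT_{X,x}$ in degrees $\le i-1$ and $\le1-i$. The tensor product of these truncations lies in degrees $\le0$, so $\omega$ factors through its top cohomology $E^{i-1}\otimes E^{1-i}$. The pairing is therefore, up to the Koszul sign, the image of $[v]$ under the map $\HH^1(\Gamma,E^{i-1})\to\HH^1(\Gamma,\CC)=\CC$ induced by $\omega_x(-,v')$. This image is $\omega_x(v,v')$.

For (3), the determinant of a fibre sequence of complexes of vector spaces is that of its long exact sequence. Here the long exact sequence is spliced from \eqref{eq:ses} and the sequences $0\to P^i\to E^i\to E^i\to Q^i\to0$, whose determinants are \eqref{eq:tau}.
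\end{proof}

\begin{remark}
The volume forms do not depend on the usual choices of convention. Changing the sign of $\delta$ multiplies them by $(-1)^{\chi(\TT_X)}$. Exchanging left and right translation multiplies $\vol_m$ by $\prod_i\det(A\mid E^i)^{\pm(-1)^i}$. Both factors are $1$, since $E^0$ is a symplectic representation and $E^1$ is dual to $E^{-1}$.
\end{remark}

\subsection{Construction of the exponential map}
The usual construction for Lie groups works in families, with no smoothness or flatness assumption.

\begin{lem}\label{lem:flow}
Let $H\to T$ be a separated group object in complex analytic spaces over $T$, and let $a$ be a section of its Lie algebra. There is a unique homomorphism $\gamma_a\colon\CC\times T\to H$ over $T$ with derivative $a$ at $0$.
\end{lem}
\begin{proof}
Extend $a$ to a left invariant vector field on $H$ over $T$. A vector field on a complex space, reduced or not, has a unique local flow \cite{Kaup}. Indeed, it extends locally to a vector field on an ambient manifold which preserves the ideal, and the flow of this extension preserves the ideal too.

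Let $\gamma_a(t)$ be the flow of the unit section, defined for small $t$ locally on $T$. Invariance and uniqueness give $\gamma_a(t+t')=\gamma_a(t)\gamma_a(t')$. The formula $\gamma_a(t)=\gamma_a(t/n)^n$ for $n\gg0$ extends $\gamma_a$ to all $t$. Any homomorphism with derivative $a$ solves the same differential equation. This proves uniqueness, and so the local constructions glue.
\end{proof}

Apply the lemma to the tautological section over $N_{\an}$, and define $\exp\colon N_{\an}\to G_{\an}$ by $\exp(a)=\gamma_a(1)$. By uniqueness, $\exp(ta)=\gamma_a(t)$, and the construction commutes with base change and with isomorphisms of groups. It therefore descends to a representable map
\[
\exp\colon(t_0\To[-1]X)_{\an}\to(t_0\cL X)_{\an}
\]
over $(t_0X)_{\an}$. On the fibre over $x$ it is the exponential map of $G_x$.

\section{D-critical structures and orientability}

\subsection{Main theorem}
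Recall that $(x,a)$ lies in $\To^{\et}[-1]X$ if and only if $f(a)$ is invertible on every $E^i$, and that $j_X$ is defined by \eqref{eq:j}.

\begin{defn}\label{def:linear}
We say that $X$ is of \emph{linear type} if each $G_x$ is the group of units of a finite-dimensional algebra $\End(x)$, and each $E^i$ is an $\End(x)$-bimodule on which $G_x$ acts by conjugation.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a $0$-shifted symplectic derived Artin stack.
\begin{enumerate}
\item We have $\exp^*s_m=s_a$.
\item The locus $\To^{\et}[-1]X$ is the set of points at which $\exp$ is \'etale. In particular, it is open.
\item On the reduction of $\To^{\et}[-1]X$ we have $\exp^*\vol_m=j_X\vol_a$.
\item The function $j_X$ has a canonical holomorphic square root. Hence the map $\exp\colon\To^{\et}[-1]X\to\cL X$ preserves the canonical orientations.
\item If $X$ is of linear type, this map is surjective.
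\end{enumerate}
\end{thm}

The five parts are Propositions \ref{prop:dcrit}, \ref{prop:etale}, \ref{prop:vol}, \ref{prop:root} and \ref{prop:surj} below. By Section \ref{sec:DT}, they have the following consequence.

\begin{cor}\label{cor:DT}
There is a canonical isomorphism $\exp^*\varphi_{\cL X}\cong\varphi_{\To^{\et}[-1]X}$ on $\To^{\et}[-1]X$, and hence a pullback map
\[
\HH^*(\cL X,\varphi_{\cL X})\to\HH^*(\To^{\et}[-1]X,\varphi_{\To^{\et}[-1]X}).
\]
\end{cor}

\subsection{Comparing d-critical structures}
We work on the charts \eqref{eq:charts}.

\begin{lem}\label{lem:artin}
Let $z\colon\Spec R\to N$ be an Artinian point centred on the zero section. Then $z^*\exp^*s_m=z^*s_a$.
\end{lem}
\begin{proof}
Write $z=(x,a)$, and let $\mathfrak m\subset\cO(N)$ be the ideal of its centre. Scaling fixes the centre. So the map $\mathbb A^1_R\to N$, $t\mapsto(x,ta)$, pulls $\mathfrak m$ back into the nilpotent ideal $\mathfrak m_R[t]$. It therefore factors through $\Spec\cO(N)/\mathfrak m^k$ for some $k$. Any holomorphic map from this Artinian scheme to $G_{\an}$ is algebraic. Hence $t\mapsto\exp(ta)$ is an \emph{algebraic} homomorphism $\mathbb G_{a,R}\to\Aut(x)$.

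This homomorphism defines a map $F\colon\Spec R\times\B\Ga\to X$. The restriction of $F$ to $\B\hGa$ is $z$, and its restriction to $\B\ZZ$ is $\exp z$. The K\"unneth maps \eqref{eq:kunneth} and the maps $[\B\Gamma]$ commute with these restrictions, so
\[
z^*\omega_a\sim\int_{\B\Ga}F^*\omega\sim(\exp z)^*\omega_m .
\]
Now apply \eqref{eq:artin}.
\end{proof}

The next lemma extends this equality to the whole cone.

\begin{lem}[Identity theorem on a cone]\label{lem:identity}
Let $N\subset W=\CC^{n}\times\CC^{q}$ be a closed subscheme whose ideal $I$ is homogeneous in the last $q$ variables. Let $\sigma$ be a global section of $S_{N_{\an}}$. If $z^*\sigma=0$ for all Artinian points $z$ of $N$ centred on $\CC^n\times0$, then $\sigma=0$.
\end{lem}
\begin{proof}
By \eqref{eq:S}, $\sigma$ is a holomorphic function on the subspace $N'\subset W$ defined by $I^2$. Let $y\in N\cap(\CC^n\times0)$, with maximal ideal $\mathfrak m\subset\cO_{W_{\an},y}$. Apply the hypothesis to the Artinian subscheme defined by $I+\mathfrak m^k$. It says that the germ $\sigma_y$ is represented by an element of
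\[
(I+\mathfrak m^k)^2\subset I^2+\mathfrak m^k.
\]
This holds for all $k$, so $\sigma_y=0$ by Krull's intersection theorem. Thus $\sigma$ vanishes on a neighbourhood of $N\cap(\CC^n\times0)$ in $N'$.

The ideal $I^2$ is homogeneous, so scaling the last $q$ variables defines a map $\CC\times N'\to N'$. Let $z\colon\Spec R\to N'$ be an Artinian point with arbitrary centre. Then $t\mapsto\sigma(tz)$ is an entire function with values in the finite-dimensional vector space $R$. It vanishes for small $t$, hence also for $t=1$. So $\sigma$ vanishes at every Artinian point of $N'$, and Krull's theorem gives $\sigma=0$.
\end{proof}

\begin{prop}\label{prop:dcrit}
We have $\exp^*s_m=s_a$.
\end{prop}
\begin{proof}
Choose a closed embedding $U\subset\CC^n$ and $q$ generators of $1^*\Omega_{G/U}$. They embed the chart $N$ in $\CC^n\times\CC^q$ with homogeneous ideal. By Lemma \ref{lem:artin}, we may apply Lemma \ref{lem:identity} to $\sigma=\exp^*s_m-s_a$.
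\end{proof}

\begin{remark}\label{rem:formal}
The formal exponential map of \cite{BZN} is defined by completing the span $\To[-1]X\leftarrow\Map(\B\Ga,X)\to\cL X$ along $X$. The map $F$ in Lemma \ref{lem:artin} shows that it agrees with $\exp$ on Artinian points centred on the zero section. Proposition \ref{prop:dcrit} uses only the values of $\exp$ at these points. It therefore holds for any analytic map extending the formal exponential, and in particular for all the maps allowed in \cite[\S7]{Kau25}.
\end{remark}

\subsection{The \'etale locus}

\begin{lem}\label{lem:derivative}
Let $y=(x,a)$ be a point of $\To^{\et}[-1]X$. The spaces $P^i$ and $Q^i$ are the same at $y$ and at $\exp y$, and $f(a)$ induces the identity on $Q^i$. For $i=-1,0$, the map $d\exp\colon H^i_y\to H^i_{\exp y}$ respects the sequences \eqref{eq:ses} and induces the identity on their outer terms.
\end{lem}
\begin{proof}
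On $E^i$ we have $e^a-1=f(a)a$, where $f(a)$ is invertible and commutes with $a$. So $e^a-1$ and $a$ have the same kernel and the same image. Since $f(0)=1$, the operator $f(a)$ is the identity modulo the image of $a$.

Now use Lemma \ref{lem:tangent}(1). As $\exp$ is a map over $X$, it induces the identity on $P^{-1}$ and $P^0$. The map on $Q^{-1}$ is induced by the derivative of $\exp\colon\mathfrak g_x\to G_x$ at $a$. This derivative is $f(\pm\operatorname{ad}a)$, according to the side on which we translate, and either operator induces the identity on $Q^{-1}$.
\end{proof}

\begin{prop}\label{prop:etale}
The map $\exp$ is \'etale at $y$ if and only if $y\in\To^{\et}[-1]X$.
\end{prop}
\begin{proof}
Suppose $y\in\To^{\et}[-1]X$, and lift it to a point of $N$ over $u\in U$. There is an exact sequence
\[
0\to H^{-1}_y\to T_{U/t_0X,u}\to T_yN\to H^0_y\to0,
\]
and $\exp$ maps it to the corresponding sequence for $G$. By Lemma \ref{lem:derivative} and the five lemma, $T_yN\to T_{\exp y}G$ is bijective. So $\exp$ is a closed embedding of analytic germs $N\subset G$.

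Embed the germ of $G$ in a manifold $W$ of dimension $\dim T_yN$, and choose a function $g$ on $W$ representing $s_m$. By Proposition \ref{prop:dcrit}, $g$ also represents $s_a$. Applying Proposition \ref{prop:minimal} to both germs gives $N=\Crit(g)=G$. Thus $\exp$ is \'etale at $y$.

Conversely, suppose $y\notin\To^{\et}[-1]X$. Take the least $i$ such that $a$ has an eigenvalue in $2\pi\mathrm i\ZZ\setminus\{0\}$ on $E^i$. By duality, $i\le0$. On $E^i$ the kernel of $e^a-1$ is strictly larger than that of $a$, while on $E^{i-1}$ the cokernels agree. By \eqref{eq:ses}, $\dim H^i_{\exp y}>\dim H^i_y$. So $\exp$ is not \'etale at $y$.
\end{proof}

\subsection{Comparing volume forms}
By Propositions \ref{prop:dcrit} and \ref{prop:etale}, the map $\exp$ identifies the two canonical bundles over $\To^{\et}[-1]X$, as in Section \ref{sec:DT}. The ratio $\exp^*\vol_m/\vol_a$ is thus an invertible holomorphic function on a reduced stack, and it suffices to compute its values.

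\begin{prop}\label{prop:vol}
We have $\exp^*\vol_m=j_X\vol_a$. In particular, $j_X$ is holomorphic.
\end{prop}
\begin{proof}
Fix $y=(x,a)$ in $\To^{\et}[-1]X$. By Lemma \ref{lem:derivative}, the sequences \eqref{eq:ses} identify the determinants of the tangent complexes at $y$ and $\exp y$ with the same line $\Delta$. They also identify $D_y$ and $D_{\exp y}$ with the same line
\[
D=\det P^{-1}\otimes(\det Q^{-1}\otimes\det P^0)^\vee,
\]
on which $d\exp$ induces the identity.

By Lemma \ref{lem:tangent}(2), the symplectic pairings at $y$ and $\exp y$ are block triangular with respect to \eqref{eq:ses}. Their diagonal blocks are the same, being the pairings $Q^i\times P^{-i}\to\CC$ induced by $\omega_x$. A determinant depends only on the diagonal blocks, so Theorem \ref{thm:K} gives the same isomorphism $\Delta^\vee\cong D^{\otimes2}$ at both points. Hence the identification of canonical bundles by $\exp$ is, at $y$, the identity of $\Delta^\vee$.

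It remains to compare the two volume forms in $\Delta^\vee$. Use the notation of \eqref{eq:tau} on $E^i$. Since $f(a)$ induces the identity on $Q^i$, the element $f(a)\tilde\beta$ is another lift of $\beta$. Therefore
\[
\tilde\beta\wedge(e^a-1)w=f(a)\tilde\beta\wedge f(a)aw=\det\bigl(f(a)\mid E^i\bigr)\cdot\tilde\beta\wedge aw .
\]
So $\tau(e^a-1\mid E^i)=\det(f(a)\mid E^i)^{-1}\,\tau(a\mid E^i)$. By Lemma \ref{lem:tangent}(3), the ratio of the volume forms is the alternating product of these factors, which is \eqref{eq:j}.
\end{proof}

\subsection{Construction of the square root}
For $y=(x,a)$, let $E^i_\lambda$ be the generalised $\lambda$-eigenspace of $a$ on $E^i$, and put $m_\lambda=\sum_i(-1)^i\dim E^i_\lambda$. Since $\omega_x$ is invariant, $E^i_\lambda$ is dual to $E^{-i}_{-\lambda}$. Hence $m_\lambda=m_{-\lambda}$. For $y\in\To^{\et}[-1]X$ define
\begin{equation}\label{eq:r}
r_X(y)=\prod_{\{\lambda,-\lambda\},\ \lambda\ne0}h(\lambda)^{-m_\lambda},\qquad h(z)=\frac{\sinh(z/2)}{z/2}.
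\end{equation}
The product has one factor for each unordered pair. It is well defined because $h$ is even.

\begin{prop}\label{prop:root}
The function $r_X$ is a holomorphic square root of $j_X$. Multiplication by $r_X$ is an isomorphism from the orientation defined by $\exp^*\vol_m$ to the orientation defined by $\vol_a$.
\end{prop}
\begin{proof}
We have $j_X(y)=\prod_\lambda f(\lambda)^{-m_\lambda}$. Since $f(0)=1$ and $f(\lambda)f(-\lambda)=h(\lambda)^2$, this equals $r_X(y)^2$. A continuous square root of an invertible holomorphic function is holomorphic. So we only have to show that $r_X$ is continuous on the \'etale locus $N^{\et}$ of a chart $N$.

Fix $y_0\in N^{\et}$. The set of $t\in\CC$ with $ty_0\notin N^{\et}$ is closed and discrete, and contains neither $0$ nor $1$. Choose a path $c\colon[0,1]\to\CC$ from $0$ to $1$ avoiding it. As $N^{\et}$ is open and $[0,1]$ is compact, $y_0$ has a neighbourhood $V$ such that $c(\theta)y\in N^{\et}$ for all $(\theta,y)\in[0,1]\times V$.

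The function $j_X(c(\theta)y)$ on $[0,1]\times V$ is continuous, nowhere zero, and equal to $1$ at $\theta=0$. By homotopy lifting, it has a continuous square root $b(\theta,y)$ with $b(0,y)=1$. For fixed $y$, the function
\[
\theta\longmapsto r_X(c(\theta)y)=\prod_{\{\lambda,-\lambda\},\ \lambda\ne0}h\bigl(c(\theta)\lambda\bigr)^{-m_\lambda(y)}
\]
is also a continuous square root, and it equals $1$ at $\theta=0$. So $r_X(y)=b(1,y)$, which is continuous on $V$.

The last assertion is the equation $\exp^*\vol_m=r_X^2\vol_a$ of Proposition \ref{prop:vol}.
\end{proof}

\begin{remark}
In \cite{Kau25} the function $j_X$ is written as $\det\bigl(\mathrm{at}/(e^{\mathrm{at}}-1)\bigr)$, where $\mathrm{at}$ is the Atiyah class of $\LL_X$. At $(x,a)$ the Atiyah class is the action of $a$ on $\LL_{X,x}$. As $m_\lambda=m_{-\lambda}$, the value of this determinant is \eqref{eq:j}. A square root of a unit extends uniquely across a nilpotent thickening, so $r_X$ also gives a square root on the non-reduced stack.
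\end{remark}

\subsection{Surjectivity and examples}
Suppose $X$ is of linear type. An element $a\in\mathfrak g_x=\End(x)$ acts on $E^i$ by left multiplication minus right multiplication. These commute, so the eigenvalues of $a$ on $E^i$ are differences of elements of its spectrum in $\End(x)$. Thus $\To^{\et}[-1]X$ contains every $(x,a)$ such that
\begin{equation}\label{eq:diff}
\lambda-\mu\notin2\pi\mathrm i\ZZ\setminus\{0\}\quad\text{for all $\lambda,\mu$ in the spectrum of $a$.}
\end{equation}

\begin{prop}\label{prop:surj}
If $X$ is of linear type, every point $(x,A)$ of $\cL X$ is the exponential of a point satisfying \eqref{eq:diff}.
\end{prop}
\begin{proof}
Near each point of the spectrum of $A$, choose the branch of the logarithm whose value at that point has imaginary part in $[0,2\pi)$. Holomorphic functional calculus in $\End(x)$ gives $a=\log A$ with $e^a=A$. Differences of elements of the spectrum of $a$ have imaginary part in $(-2\pi,2\pi)$, so \eqref{eq:diff} holds.
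\end{proof}

\begin{ex}\label{ex:list}
Theorem \ref{thm:main} specialises to the moduli problems of \cite{Kau25} as follows.
\begin{enumerate}
\item Consider twisted local systems on a surface, semistable Higgs sheaves on a curve, representations of a deformed preprojective algebra, or semistable sheaves on a projective symplectic surface. These stacks are of linear type, with $E^i=\Ext^{i+1}(x,x)$. By the uniqueness in Lemma \ref{lem:flow}, $\exp$ is given by the series $\sum a^n/n!$. The \'etale locus used in \cite{Kau25} is defined by \eqref{eq:diff}. It is contained in ours, and it surjects onto $\cL X$ by Proposition \ref{prop:surj}.
\item Consider local systems or semistable Higgs bundles with reductive structure group. Here $a$ is a section of the adjoint bundle, and by the same uniqueness $\exp$ is the pointwise exponential. The characteristic polynomial of $\operatorname{ad}a$ is constant on the curve. The spaces $E^i$ are the cohomology of the adjoint local system or of the adjoint Higgs complex, so by Cayley--Hamilton this polynomial annihilates the action of $a$ on them. The \'etale locus of \cite{Kau25}, where $\operatorname{ad}a$ has no eigenvalue in $2\pi\mathrm i\ZZ\setminus\{0\}$, is therefore again contained in ours.
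\end{enumerate}
In particular, Corollary \ref{cor:DT} holds for coherent sheaves on a symplectic surface, with the canonical orientations on both sides.
\end{ex}

\end{document}
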